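\documentclass[aps,amsmath,amssymb]{revtex4}
\newcommand{\dd}{{\rm d}}
\begin{document}
\title{Statistics of Partial Minima in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Among $N$ independent uniform points in the $d$-dimensional hypercube, a point is a $k$-minimum if no other point is smaller on $k$ or more coordinates. In fixed dimension, the average number of such points, $A$, decays as $N^{-(d-k)/k}$. We obtain the leading behavior of $A$, prefactor included, when $d$ and $N$ diverge together. One formula covers all $d/2\leq k<d$ and all $N$ from the peak of $A$ onward, and it gives the height and the location of that peak. We also prove that a $k$-minimum exists with probability $1-e^{-A}+o(1)$ as $N\to\infty$, uniformly in $1\leq k<d$, and that the number of minima is Poissonian when $A$ is bounded. Partial minima therefore disappear at a sharp threshold, which we determine. The case $d=2k-1$ gives the probability of a Condorcet winner when the numbers of voters and candidates diverge at arbitrary relative rates.
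\end{abstract}

\maketitle

Many choices are made against a long list of criteria. A database rates products on dozens of attributes, and in an election every voter supplies a separate ranking. When the criteria are numerous, almost no option is beaten on all of them. A natural remedy is to discard an option as soon as a competitor beats it on sufficiently many criteria, but then there may be nothing left to choose from.

We study this tradeoff for $N$ points ${\bf x}=(x_1,\ldots,x_d)$ drawn independently and uniformly from the unit hypercube. A point {\it dominates} another if it is smaller on at least $k$ coordinates, where $1\leq k<d$. An undominated point is a partial minimum, or {\it $k$-minimum} \cite{bhi}. In the database literature these points form the $k$-dominant skyline \cite{chan}. We denote their number by $M$ and its average by $A$.

Ben-Naim, Hastings, and Izraelevitz \cite{bhi} found that in fixed dimension
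\begin{equation}
\label{fixed}
A\simeq a_{d,k}\,N^{-(d-k)/k}.
\end{equation}
The amplitude $a_{d,k}$ is a $d$-fold integral, proved finite in \cite{ls}. They noticed that $A$ can rise before it decays, and asked for the height and the location of the peak. Hwang, Tsai, and Chen \cite{htc} let $d$ grow when $k=d-1$, and showed that $A$ passes from zero to infinity at $d\simeq\sqrt{2\ln N/\ln\ln N}$. For other $k$ they gave a lower bound and left the threshold open. Growing dimensions have also been treated for the efficient set, $k=d$ \cite{hwang,ij}. For $d=2k-1$, a $k$-minimum is a Condorcet winner. This case and its supermajority variants have been analyzed for fixed $d$ \cite{may,ls,lqwx} and for fixed $N$ \cite{cdnpr}, and Pittel \cite{bp} studied the Condorcet case when $d\gg N^4$.

This study has two main results. The first is an asymptotic formula for $A$ that replaces \eqref{fixed} when $d$ grows with $N$. The second is a Poisson law that converts the average into the probability that a minimum exists. Together they determine the peak and the threshold for general $k$, and the Condorcet probability with no restriction on the relative sizes of $d$ and $N$.

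We use the notation
\begin{equation*}
L=\ln N,\qquad r=d-k,\qquad \delta=\frac{k}{d}-\frac12 .
\end{equation*}
The symbol $\simeq$ means that a ratio tends to one, and $\asymp$ means that it lies between two positive constants. Generic positive constants are $c$ and $C$, and $z_+=\max(z,0)$. Three functions appear throughout,
\begin{equation*}
h(a)=\ln\frac{\sinh(a/2)}{a/2},\qquad I(a)=ah'(a)-h(a),\qquad g(a)=d\,[\delta a-h(a)].
\end{equation*}
For $a>0$ we have $a^2h''(a)=1-e^{-2h(a)}$, $h''(a)\asymp(1+a)^{-2}$, $h'(a)\asymp\min(a,1)$, and $I(a)\asymp\ln(1+a^2)$. Also, $\frac12-\frac1a\leq h'(a)\leq\frac{a}{12}$.

\noindent{\bf Heuristic Arguments.} We first guess the exponential order of $A$. The guess only motivates the definitions and is not used in the proofs. Pick $\lambda>0$ and set $e^{\lambda u_i}=1+(e^\lambda-1)x_i$. By the Chernoff bound, a random point dominates ${\bf x}$ with probability at most $\exp[-\lambda(k-\sum u_i)]$. We thus expect ${\bf x}$ to be a minimum when $\sum u_i\leq k-L/\lambda$. A second Chernoff bound, with parameter $\lambda+\mu$, estimates the number of such points as $e^E$, where
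\begin{equation}
\label{E}
E=d\,[(\lambda+\mu)\delta+h(\mu)-h(\lambda)]-\mu L/\lambda .
\end{equation}
This exponent is stationary in $\lambda$ and $\mu$ when
\begin{equation}
\label{saddle}
(\lambda+\mu)\,\delta=\lambda h'(\lambda)-\mu h'(\mu),\qquad L=d\lambda\,[\delta+h'(\mu)],
\end{equation}
and then $E=g(\lambda)-dI(\mu)$. Since $\dd E/\dd L=-\mu/\lambda$, the peak should occur at $\mu=0$, that is, at
\begin{equation}
\label{star}
L_*=d\delta\lambda_*,\qquad h'(\lambda_*)=\delta .
\end{equation}
For $\delta\leq0$ we set $\lambda_*=L_*=0$.

We show below that \eqref{saddle} has a unique solution with $\lambda>0$ and $\mu\geq0$ whenever $L\geq L_*$. In terms of this solution, let
\begin{gather*}
s=1+\frac{\mu}{\lambda},\qquad \theta=1-e^{-\lambda},\qquad \tau=\frac{L}{d\lambda},\qquad
\omega=\frac{h''(\mu)}{\tau^2}\left[2\mu\tau+\lambda^2h''(\lambda)\right],\\
\sigma^2=\frac{d}{s(s+1)}\left[s^2\left(\tfrac14-\delta^2\right)+h''(\lambda)-(s-1)^2h''(\mu)\right].
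\end{gather*}
The precise results are as follows.

{\it Theorem 1. Let $d,N\to\infty$ along any sequence with $1\leq k<d$, $L\geq L_*$, and $s$ bounded. Then}
\begin{equation}
\label{main}
A\simeq C_r\,{\cal A},\qquad
{\cal A}=\Gamma(s)\sqrt{\frac{s}{2\pi(1+\omega)}}\;\frac{\sigma}{d\tau}\,\bigl(\sqrt{2\pi}\,\theta\sigma\bigr)^s\,e^{E}.
\end{equation}
{\it The positive constant $C_r$, given by \eqref{Cr}, depends only on $r$. It satisfies $C_r\to1$ as $r\to\infty$, and $C_1=2e^{-\gamma}$ with $\gamma$ Euler's constant. The condition on $s$ is automatic if $k\geq d/2$, and also if $k/d$ and $L/d$ are bounded away from zero.}

{\it Theorem 2. Let $N\to\infty$, with $1\leq k<d$ depending on $N$ in any way. Then}
\begin{equation}
\label{void}
\Pr(M=0)=e^{-A}+o(1).
\end{equation}
{\it If $A$ tends to a finite limit, $M$ converges to a Poisson variable with that mean.}

\noindent{\bf The Excluded Volume.} Let $G({\bf x})$ be the volume of the set of points that dominate ${\bf x}$. As in \cite{bhi},
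\begin{equation}
\label{integral}
A=N\int\dd{\bf x}\,[1-G({\bf x})]^{N-1}.
\end{equation}
The volume $G$ is the probability of at least $k$ successes in independent trials with success probabilities $x_i$. We apply the classical exponential tilt \cite{br}. For $\Lambda\geq0$, define
\begin{equation*}
J_\Lambda=k\Lambda-\sum_i\ln[1+(e^\Lambda-1)x_i],\qquad p_i=1-q_i=\frac{e^\Lambda x_i}{1+(e^\Lambda-1)x_i}.
\end{equation*}
If $S$ counts the successes in independent trials with probabilities $p_i$, then
\begin{equation}
\label{tilt}
G=e^{-J_\Lambda}R,\qquad R=\sum_{j\geq0}e^{-\Lambda j}\Pr(S=k+j)\leq1 .
\end{equation}
Set $Z=k-\sum p_i$, $V=\sum p_iq_i$, and $\Theta=1-e^{-\Lambda}$. Then $\partial_\Lambda J_\Lambda=Z$ and $\partial^2_\Lambda J_\Lambda=-V$. Thus $J_\Lambda$ is strictly concave, vanishes at $\Lambda=0$, and tends to $-\infty$ because $k<d$. We write $J=\max_{\Lambda\geq0}J_\Lambda$.

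We need two known facts about $S$, whose mean is $k-Z$ and whose variance is $V$. First, Platonov's local limit theorem (see \cite{jp}) states that for all integers $j$, with an absolute constant,
\begin{equation}
\label{llt}
\left|\Pr(S=k+j)-(2\pi V)^{-1/2}e^{-(Z+j)^2/2V}\right|\leq C/V .
\end{equation}
Second, an integer mean is a most probable value of $S$ \cite{jd}. The exponential in \eqref{llt} differs from $e^{-Z^2/2V}$ by at most $|j|/\sqrt V$, so summing over $j$ gives
\begin{equation}
\label{R}
\Theta\sqrt{2\pi V}\,R=e^{-Z^2/2V}+O\bigl(\Theta^{-1}V^{-1/2}\bigr).
\end{equation}

These facts also give a lower bound valid for every ${\bf x}$,
\begin{equation}
\label{lower}
G\geq\frac{c\,e^{-J}}{\sqrt{1+\min(r,J)}} .
\end{equation}
To prove it, we may assume $\sum x_i\leq k$. Otherwise $J=0$, and lowering the coordinates until $\sum x_i=k$ lowers $G$ while keeping $J=0$. The maximizing $\Lambda$ then has $Z=0$. If $V$ is large, \eqref{llt} gives $\Pr(S=k+j)\geq c/\sqrt V$ for $0\leq j\leq\sqrt V$. If $V$ is bounded, the second fact and Chebyshev's inequality give $\Pr(S=k)\geq c$. In both cases $R\geq c/(1+\Theta\sqrt V)$. Now $V\leq\sum q_i=r$. Moreover, $|\partial_\Lambda\ln V|\leq1$, and hence
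\begin{equation*}
J=\int_0^\Lambda\dd a\,aV(a)\geq V\,(\Lambda-1+e^{-\Lambda})\geq\tfrac12\Theta^2V .
\end{equation*}
This proves \eqref{lower}.

The main tool is an exact change of variables on the region $J>t$, where $t>0$. In the spirit of the Kac--Rice counting of level crossings \cite{kac}, we use the smaller root $\Lambda$ of $J_\Lambda=t$ rather than the maximizer. (A different substitution, based on log-odds, is applied to the Condorcet integral in \cite{ks}.) Define $u_i\in(0,1)$ and $Y=\sum u_i$ by
\begin{equation}
\label{u}
x_i=X_\Lambda(u_i)\equiv\frac{e^{\Lambda u_i}-1}{e^\Lambda-1},\qquad\text{so that}\qquad
p_i=p_\Lambda(u_i)\equiv\frac{1-e^{-\Lambda u_i}}{1-e^{-\Lambda}},\qquad \Lambda=\frac{t}{k-Y}.
\end{equation}
By concavity, the smaller root is the one with $Z>0$. Therefore \eqref{u} is a bijection between $\{{\bf x}:J>t\}$ and $\{{\bf u}:Y<k,\ Z>0\}$. Its Jacobian matrix is diagonal plus rank one. Since $\Lambda\,\partial_\Lambda X/\partial_uX=u-p_\Lambda(u)$, the determinant is
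\begin{equation*}
\prod_i\frac{\Lambda e^{\Lambda u_i}}{e^\Lambda-1}\times\left[1+\frac{\sum(u_i-p_i)}{k-Y}\right]=e^{-t+g(\Lambda)}\frac{Z}{k-Y}.
\end{equation*}
Hence, for any bounded function $f$,
\begin{equation}
\label{exact}
\int_{J>t}\dd{\bf x}\,f=e^{-t}\int_{Y<k}\dd{\bf u}\;e^{g(\Lambda)}D\,f,\qquad D=\frac{Z_+}{k-Y}.
\end{equation}
Here $0\leq D\leq1$, because $p_\Lambda(u)\geq u$. The exponential weight depends on ${\bf u}$ only through the sum $Y$.

\noindent{\bf Scaling.} Let $\langle\cdot\rangle$ denote the average over independent $u_i\in(0,1)$ with density proportional to $e^{-\mu u}$. Each has mean $\frac12-h'(\mu)$ and variance $v=h''(\mu)$. The symbols $o_P$ and $O_P$ denote orders in probability under this law. Inside averages, $p=1-q$ stands for $p_\lambda(u)$.

The variable $X_\lambda(u)$ has density proportional to $[1+(e^\lambda-1)x]^{-s}$, and
\begin{equation*}
\ln\int_0^1\dd x\,[1+(e^\lambda-1)x]^{-s}=h(s\lambda-\lambda)-h(\lambda)-s\lambda/2 .
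\end{equation*}
Differentiating once and twice in $\lambda$ at fixed $s$ yields
\begin{equation}
\label{moments}
\langle p\rangle=\frac12+\frac{\lambda h'(\lambda)-\mu h'(\mu)}{\lambda+\mu},\qquad
s\langle pq\rangle=s^2\,{\rm var}(p)+h''(\lambda)-(s-1)^2v .
\end{equation}
Thus \eqref{saddle} says that $d\langle p\rangle=k$ and $\lambda(k-\langle Y\rangle)=L$. Since ${\rm var}(p)=\frac14-\delta^2-\langle pq\rangle$, we also have $\sigma^2=d\langle pq\rangle$.

The function $p_\lambda(u)$ increases in $\lambda$ and in $u$. So $\langle p\rangle$ increases with $\lambda$, and decreases from $\frac12+h'(\lambda)$ to zero as $\mu$ grows from zero. The first equation in \eqref{saddle} therefore defines an increasing function $\mu(\lambda)\geq0$ for $\lambda\geq\lambda_*$. The right side of the second equation then increases from $L_*$ to infinity, which proves existence and uniqueness. If $\delta\geq0$, then $\mu\leq\lambda$ and $s\leq2$. In general, $p\leq\lambda u/\theta$ and $\langle u\rangle\leq1/\mu$ give $s-1\leq d/(k\theta)$, while $\lambda\geq L/k$. This proves the last sentence of Theorem 1.

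We now assume the hypotheses of Theorem 1, and let constants depend on the bound for $s$. Equations \eqref{saddle} imply $s\tau=h'(\lambda)+h'(\mu)$ and $\mu\tau=\lambda[h'(\lambda)-\delta]$. Consequently,
\begin{equation}
\label{scales}
\tau\asymp\theta,\qquad \delta=O(\theta),\qquad L\asymp d\lambda\theta,\qquad n\equiv d\theta^2\asymp\min(d,L)\to\infty .
\end{equation}
The density of $u$ is at most $1+\mu$. On the interval $\frac13\leq(1+\lambda)u\leq\frac23$ it is at least $c(1+\mu)$, and there $pq\geq c$. As $pq\leq q\leq e^{-\lambda u/4}$ and $d\langle q\rangle=r$,
\begin{equation}
\label{rscale}
\sigma^2\asymp r\asymp d\langle e^{-\lambda u/4}\rangle\asymp d\,\frac{1+\mu}{1+\lambda},\qquad
\theta^2\sigma^2\asymp\min(r,L),\qquad \frac{d\tau}{\sigma}=O(n).
\end{equation}

Take any $t$ with $|L-t|\leq3\ln L$. We introduce $\xi=(Y-\langle Y\rangle)/\sqrt{dv}$ and $y=\lambda/\Lambda=\lambda(k-Y)/t$, which are related by
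\begin{equation}
\label{y}
y-1=\frac{L-t}{t}-\frac{L}{t}\,\eta\,\xi,\qquad \eta=\frac{1}{\tau}\sqrt{\frac vd}\asymp\frac{1}{(1+\mu)\sqrt n}.
\end{equation}
The density of ${\bf u}$ is $\exp[dI(\mu)-\mu(Y-\langle Y\rangle)]$. With $\Omega(y)=g(\lambda)+d\mu\tau(y-1)-g(\lambda/y)$, the identity \eqref{exact} becomes
\begin{equation}
\label{weighted}
N\int_{J>t}\dd{\bf x}\,f=\frac{\sigma}{d\tau}\,e^{E+s(L-t)}\langle Wf\rangle,\qquad
W=\frac{d\tau}{\sigma}\,D\,e^{-\Omega(y)}\,e^{(s-1)(L-t)(y-1)},
\end{equation}
where $W=0$ if $Y\geq k$. We claim that, uniformly in $t$,
\begin{equation}
\label{W}
\langle W^2\rangle=O(1),\qquad W=\frac{Z_+}{\sigma}\,e^{-\omega\xi^2/2}+o_P(1).
\end{equation}
The proof has four steps.

(i) {\it The last factor of $W$.} We have $(s-1)\eta\leq C/(\lambda\sqrt d)\leq C/\sqrt L$. By \eqref{y}, the exponent of this factor is at most $o(1)(1+|\xi|)$ in absolute value. The standardized $u_i$ have uniformly exponential tails, so $\xi$ has bounded exponential moments and is asymptotically Gaussian. The factor thus tends to one in every moment.

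(ii) {\it Large deviations.} We have $\Omega(1)=\Omega'(1)=0$ and
\begin{equation}
\label{Omega}
\Omega''(y)=\frac{d}{y^2}\left\{\Lambda^2h''(\Lambda)+2\Lambda[h'(\Lambda)-\delta]\right\}.
\end{equation}
So $\Omega$ is convex where $\Lambda\geq\lambda_*$, a range that contains $y=1$. For larger $y$ it increases, because $g$ increases on $(0,\lambda_*)$. Hence $\Omega\geq0$ everywhere. By Hoeffding's inequality \cite{wh}, the event $|y-1|>\frac12$ has probability at most $2e^{-cn}$. Since $D\leq1$ and $d\tau/\sigma=O(n)$, this event contributes $o(1)$ to $\langle W^2\rangle$. From here on we assume $|y-1|\leq\frac12$.

(iii) {\it The Gaussian factor.} By \eqref{Omega}, $\Omega''(1)=\omega/\eta^2\asymp n(1+\mu)=O(L)$, so $\omega$ is bounded. The expression in braces and its derivative in $\ln\Lambda$ are $O(\theta^2+\mu\tau)$, so $|\Omega'''(y)|\leq C\Omega''(1)$. Taylor's theorem and \eqref{y} give $\Omega=\omega\xi^2/2+o_P(1)$.

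(iv) {\it The Jacobian.} We have $d\tau D=Z_+L/(ty)$, so it remains to bound the fourth moment of $Z/\sigma$. For $j=1,2$,
\begin{equation*}
|\partial^j_\Lambda p_\Lambda(u)|\leq C(1+\lambda)^{-j}e^{-\lambda u/4},\qquad
|\Lambda-\lambda|\leq C(1+\lambda)\frac{1+|\xi|}{\sqrt d}.
\end{equation*}
The first bound follows from smoothness if $\lambda\leq1$. If $\lambda>1$, it holds because every term of the derivative contains $u^je^{-\Lambda u}$ or $e^{-\Lambda}$. The second bound follows from \eqref{y}. The sum $\sum e^{-\lambda u_i/4}$ has independent terms in $[0,1]$ and mean $O(r)$, so its $m$th moment is $O(r^m)$. Replacing $\Lambda$ by $\lambda$ therefore changes $Z$ and $V$ by $O(r/\sqrt d)$ in the fourth-moment norm. After this replacement, $Z$ is a centered sum of bounded independent terms with variance at most $r$, and its fourth moment is $O(r^2)$. As $r/\sqrt d\leq\sqrt r\asymp\sigma$, this proves \eqref{W}.

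The same bounds linearize $Z$. Indeed, $\Lambda-\lambda=\lambda\eta\xi+o_P((1+\lambda)/\sqrt d)$, the sum $\sum\partial_\lambda p_\lambda(u_i)$ has standard deviation $O(\sqrt r/(1+\lambda))$, and the second-order Taylor term is $O_P(r/d)$. Thus
\begin{equation}
\label{Z}
Z=-\sum_i\bigl[p_\lambda(u_i)+\chi u_i-\langle p+\chi u\rangle\bigr]+o_P(\sigma),\qquad
\chi=\frac{\lambda}{\tau}\,\partial_\lambda\langle p\rangle .
\end{equation}
Differentiating the first identity in \eqref{moments} in $\lambda$ and in $\mu$, we find
\begin{equation}
\label{cov}
\chi=\frac{\mu\tau+\lambda^2h''(\lambda)}{s\lambda\tau},\qquad
{\rm cov}(p,u)=\frac{\tau+\mu v}{s\lambda},\qquad
{\rm cov}(p+\chi u,u)=\frac{\tau(1+\omega)}{s\lambda}.
\end{equation}

\noindent{\bf The Average Number of Minima.} We now prove Theorem 1. It suffices to consider subsequences on which all bounded parameters converge, and $r$ either diverges or is constant. For $T\geq0$ set
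\begin{equation}
\label{t}
t_T=L-\ln\bigl(\sqrt{2\pi}\,\theta\sigma\bigr)-T,
\end{equation}
and let $A_T$ be the contribution of the region $J>t_T$ to \eqref{integral}.

By \eqref{weighted} and \eqref{W}, this region has volume at most $Ce^{sT}{\cal A}/N$ for $T\leq2\ln L+1$. Outside it, \eqref{lower} and \eqref{rscale} give $NG\geq ce^T$. Summing over the shells $t_{j+1}<J\leq t_j$, we obtain for integer $T$
\begin{equation}
\label{tail}
0\leq A-A_T\leq C{\cal A}\sum_{j\geq T}e^{sj}\exp(-ce^j)+Ne^{-cL^2}.
\end{equation}
The last term is $o({\cal A})$, because \eqref{E}, \eqref{scales}, and \eqref{rscale} give ${\cal A}\geq e^{-CL}$. We may therefore evaluate $A_T/{\cal A}$ at fixed $T$, and then let $T\to\infty$. By \eqref{W}, $W$ is uniformly integrable, so averages may be computed from limiting distributions.

Suppose first that $r\to\infty$. By \eqref{Z} and Lyapunov's central limit theorem, $(\xi,Z/\sigma)$ is asymptotically a centered Gaussian vector. The weight $e^{-\omega\xi^2/2}$ has total mass $(1+\omega)^{-1/2}$. It divides the variance of $\xi$ by $1+\omega$ and does not alter the conditional law of $Z$ given $\xi$. After this reweighting, $Z$ has variance
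\begin{equation*}
d\left[{\rm var}(p)-\frac{{\rm cov}(p,u)^2}{v}+\frac{{\rm cov}(p+\chi u,u)^2}{v(1+\omega)}\right]
=d\left[{\rm var}(p)+\frac{h''(\lambda)-(s-1)^2v}{s^2}\right]=\frac{\sigma^2}{s},
\end{equation*}
by \eqref{cov} and \eqref{moments}. Next, $\Theta/\theta\to1$ and $V/\sigma^2\to1$ in probability, the latter by step (iv) and Chebyshev's inequality. Since $\theta\sigma\to\infty$, equations \eqref{tilt} and \eqref{R} give
\begin{equation}
\label{NG}
NG=e^{T-Z^2/2\sigma^2}+o_P(1).
\end{equation}
Inserting $f=(1-G)^{N-1}$ into \eqref{weighted}, we arrive at
\begin{equation*}
\frac{A_T}{\cal A}\to\frac{e^{sT}}{\Gamma(s)}\int_0^\infty\dd z\,z\,e^{-sz^2/2}\exp\bigl(-e^{T-z^2/2}\bigr)
=\frac{1}{\Gamma(s)}\int_0^{e^T}\dd w\,w^{s-1}e^{-w}.
\end{equation*}
The right side tends to one as $T\to\infty$, so $A\simeq{\cal A}$.

Suppose next that $r$ is constant. By \eqref{rscale}, $\lambda\asymp d(1+\mu)$, so $s\to1$ and $\theta\to1$. The $d$ points $\lambda u_i$ have intensity $\rho\,e^{-(s-1)a}$ on $0<a<\lambda$, for some $\rho$, and $d\langle q\rangle=r$ forces $\rho\to r$. They therefore converge to a Poisson process of rate $r$. Since $\Lambda/\lambda\to1$, the numbers $q_i$ converge to a Poisson process $\{Q_j\}$ on $(0,1)$ with intensity $r\,\dd Q/Q$. Also, $\sigma^2\to r/2$. The $q_i$ with $\lambda u_i>b$ have a sum of mean $O(e^{-b/2})$, so they are negligible for a large cutoff $b$. It follows that
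\begin{equation*}
Z\to\sum_jQ_j-r,\qquad R=\Pr(S=k)+O(e^{-\Lambda})\to\Pi,
\end{equation*}
where $\Pi$ is the probability of exactly $r$ successes in independent trials with probabilities $Q_j$.

These limits are independent of $\xi$. To see this, condition on the $O_P(1)$ variables with $\lambda u_i\leq b$. The others remain independent and identically distributed, with variance $\simeq v$. The mean of $Y$ shifts by $O_P(1/(1+\mu))$, which is $o_P(\sqrt{dv})$. So $\xi$ keeps its standard Gaussian limit.

We now have $NG\to w\Pi$ with $w=\sqrt{\pi r}\,e^T$, and \eqref{weighted} shows that $A_T/{\cal A}$ converges to the expression under the limit in
\begin{equation}
\label{Cr}
C_r=\lim_{w\to\infty}\frac{2w}{r}\,\mathbb{E}\Bigl[\Bigl(\sum_jQ_j-r\Bigr)_+e^{-w\Pi}\Bigr].
\end{equation}
This expression is positive. It increases with $T$ because $A_T$ does, and it is bounded by \eqref{tail}. Hence the limit exists, and $A\simeq C_r{\cal A}$. Both of our evaluations apply along a sequence in which $r$ diverges slowly enough, and so $C_r\to1$.

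The formula also gives the amplitude in \eqref{fixed}. At fixed $d$ and $k$, both $\lambda$ and $\mu$ grow linearly in $L$. Using $h(a)=a/2-\ln a+\ln(1-e^{-a})$ in \eqref{saddle}, we see that $\mu k-\lambda r$ vanishes exponentially. Thus $s\to d/k$, $d\tau\to k$, $\omega\to0$, and $E+rL/k\to d\ln(k/r)$. Choosing $N$ large enough for each $d$, we conclude that as $d\to\infty$ with $k/d$ bounded away from zero,
\begin{equation}
\label{amplitude}
a_{d,k}\simeq C_r\,\Gamma\Bigl(\frac dk\Bigr)\sqrt{\frac{d}{2\pi k}}\;\frac{\sigma}{k}\,(2\pi\sigma^2)^{d/2k}\Bigl(\frac kr\Bigr)^d,\qquad \sigma^2=\frac{kr}{d+k}.
\end{equation}
For $r=1$ the right side is $\simeq\frac12C_1k^{d-1}$. In this case the amplitude is the integral of $\exp(-\sum_i\prod_{j\neq i}z_j)$ over the positive orthant \cite{bhi}. Taking the $d$ products as new variables gives $a_{d,d-1}=\Gamma(1/k)^d/k$, as in \cite{htc}, and this is $\simeq e^{-\gamma}k^{d-1}$. Hence $C_1=2e^{-\gamma}$, which completes the proof of Theorem 1.

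We record a coarser form for later use. Since $E\leq g(\lambda)\leq d\lambda(\delta-c\theta)$, the estimates \eqref{scales} and \eqref{rscale} show that for $\delta\geq0$ and $L\geq L_*$,
\begin{equation}
\label{coarse}
\ln A=E+O(\ln n),\qquad\text{and either}\quad E\leq-cL\quad\text{or}\quad n\asymp d\delta^2 .
\end{equation}
In the first alternative, $A\to0$.

\noindent{\bf The Peak.} Let $\delta>0$ and $n_*\equiv d\delta^2\to\infty$. Since $h''(\lambda_*)\asymp\delta^2/\lambda_*^2$,
\begin{equation}
\label{gap}
g(\lambda_*)=dI(\lambda_*)\geq cn_*,\qquad g(\lambda_*)-g(a)\geq cn_*\min\bigl[1,(a/\lambda_*-1)^2\bigr].
\end{equation}
At $N=\lceil e^{L_*}\rceil$, equation \eqref{coarse} gives $\ln A=g(\lambda_*)+O(\ln n_*)$. We claim that whenever $|L/L_*-1|\geq\epsilon$, with $0\leq\epsilon\leq1$,
\begin{equation}
\label{off}
\ln A\leq g(\lambda_*)-c\epsilon^2n_*+O(\ln n_*).
\end{equation}

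For $L\geq L_*$, write $L/L_*=(\lambda/\lambda_*)[1+h'(\mu)/\delta]$. Then either $\lambda\geq(1+\epsilon/3)\lambda_*$ or $h'(\mu)\geq\epsilon\delta/3$. Since $E=g(\lambda)-dI(\mu)$ and $I(\mu)\geq ch'(\mu)^2$, the claim follows from \eqref{coarse} and \eqref{gap}.

For $L<L_*$, put $t=L-3\ln n_*$. If $t\leq0$, then $A\leq N\leq n_*^3$ and we are done. Otherwise, note that $\min(r,L_*)=O(n_*)$, and that $L_*=O(n_*^2)$ because $\lambda_*\leq d$. By \eqref{lower}, the region $J\leq t$ contributes at most $N\exp(-cn_*^{5/2})=o(1)$ to $A$. By \eqref{exact}, the rest contributes at most $n_*^3\int\dd{\bf u}\,e^{g(\Lambda)}$. In this integral $\Lambda\leq(1-\epsilon/2)\lambda_*$, unless $Y-d/2>\epsilon d\delta/2$. The exceptional set has volume at most $e^{-\epsilon^2n_*/2}$ by Hoeffding's inequality, so \eqref{gap} again gives \eqref{off}.

Therefore, the height and the location of the maximum of $A$ over $N$ are
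\begin{equation}
\label{peak}
\ln A_{\rm peak}=dI(\lambda_*)+O(\ln n_*),\qquad
\ln N_{\rm peak}=d\delta\lambda_*\left[1+O\Bigl(\sqrt{n_*^{-1}\ln n_*}\Bigr)\right].
\end{equation}
This answers the question raised in \cite{bhi}. At fixed $k/d$, both quantities grow exponentially with the dimension. For $k=d-1$, we get $\ln A_{\rm peak}=d\ln d-d+O(\ln d)$ and $\ln N_{\rm peak}\simeq d^2/2$. For $\delta\to0$, we get $\ln N_{\rm peak}\simeq12d\delta^2$ and $A_{\rm peak}=N_{\rm peak}^{1/2+o(1)}$.

\noindent{\bf Existence of Minima.} We prove Theorem 2, again along subsequences. There is nothing to prove if $A\to0$. By \eqref{fixed}, this covers bounded $d$. It also covers $k\leq\lceil d/2\rceil$, by \eqref{coarse} and because $A$ increases with $k$. We thus assume $d\to\infty$ and $\delta>0$, and distinguish two cases.

{\it First case: $L<L_*$ or $A\to\infty$.} We show that for every fixed $0<\epsilon<1$, the region $G\leq\epsilon/N$ has volume much larger than $1/N$.

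If $L\geq L_*$, apply \eqref{weighted} with $t=t_0$ and $f$ the indicator of this region. In both limiting distributions found above, the event that $Z>0$ and $NG<\epsilon$ has positive probability. For $r\to\infty$ this follows from \eqref{NG}. For constant $r$, the event occurs when $r+1$ of the $Q_j$ are close to one. So the volume is at least $c(\epsilon){\cal A}/N$.

If $L<L_*$, choose $a<\lambda_*$ with $dah'(a)=L$, so that $a^2d\geq12L$. Substitute $x_i=X_a(u_i)$ with $a$ fixed. Then $\dd{\bf x}=e^{a(Y-d/2)-dh(a)}\dd{\bf u}$ and $J_a\geq L+a(d/2-Y)$. Our region thus contains the slab $0\leq a(d/2-Y)+\ln\epsilon\leq1$. By the local central limit theorem for uniform variables, the slab has ${\bf u}$-volume at least $c/(a\sqrt d)$. Its ${\bf x}$-volume, multiplied by $N$, is at least $c\epsilon\,e^{dI(a)}/(a\sqrt d)$. This diverges because $e^{dI(a)}\geq(1+a^2)^{cd}\geq cda^2$.

It follows that $A\to\infty$ in either situation. Choose a subset of the region with volume $\phi\to0$ and $N\phi\to\infty$. With probability tending to one, it contains a sample point. Given the first such point, the others are independent with densities at most $1/(1-\phi)$. That point is therefore dominated with probability at most $\epsilon/(1-\phi)$. Since $\epsilon$ is arbitrary, $\Pr(M=0)\to0$.

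{\it Second case: $L\geq L_*$ and $A$ has a finite positive limit.} By \eqref{coarse}, $d\delta^2\asymp n\to\infty$. Fix $T$, put $t=t_T$, and let ${\cal K}$ be the region $J>t$, whose volume is $O(1/N)$. Take independent uniform points ${\bf x},{\bf x}'$ in ${\cal K}$. We show that, in probability, neither dominates the other and their excluded regions overlap in a volume $o(1/N)$.

The uniform law on ${\cal K}$ has density $W/\langle W\rangle$ relative to the product law of the $u_i$, with $\langle W\rangle\geq c$ and $\langle W^2\rangle\leq C$. By the Cauchy--Schwarz inequality, it suffices to prove both statements under the product law of ${\bf u}$ and ${\bf u}'$.

Let $\Delta=\lambda\eta n^{1/4}=o(\lambda)$. Since $|L-t|=O(\ln n)$, equation \eqref{y} shows that $\Lambda$ and $\Lambda'$ lie within $\Delta$ of $\lambda$ with probability tending to one. We work on this event. As $X_a(u)$ decreases with $a$, we have $X^-(u_i)\leq x_i\leq X^+(u_i)$ with $X^\pm=X_{\lambda\mp\Delta}$, and likewise for ${\bf x}'$. At fixed $x=X_a(u)$, the derivative $\partial u/\partial a=[p_a(u)-u]/a$ is at most $C/(1+a)$. Since the density of $u$ is at most $1+\mu$,
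\begin{equation}
\label{half}
\Pr\bigl[X^-(u)<X^+(u')\bigr]\leq\frac12+C\,\frac{1+\mu}{1+\lambda}\,\Delta=\frac12+o(\delta).
\end{equation}
By Hoeffding's inequality, this event occurs on $k$ or more coordinates with probability at most $e^{-d\delta^2}$. This proves the first statement.

For the second, let ${\bf z}$ have independent coordinates, with $z_i$ uniform on $(0,x_i)$ with probability $p_\Lambda(u_i)$, and uniform on $(x_i,1)$ otherwise. The density of ${\bf z}$ is at least $e^t$ wherever ${\bf z}$ dominates ${\bf x}$. Hence the overlap is at most $e^{-t}$ times the probability that ${\bf z}$ dominates ${\bf x}'$.

This probability can only grow if we raise $x_i'$ to $X^+(u_i')$. It also grows if we raise $\Lambda$ to $a=\lambda+\Delta$ at fixed ${\bf u}$, since that lowers $x_i$ and raises $p_i$. After these changes, different coordinates are independent. Averaging over $u_i$, the density of $z_i$ is proportional to
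\begin{equation*}
e^a\int_z^1\frac{\dd x}{[1+(e^a-1)x]^{2+\mu/a}}+\int_0^z\frac{\dd x}{[1+(e^a-1)x]^{2+\mu/a}}
\;\propto\;\frac{e^a-1}{[1+(e^a-1)z]^{1+\mu/a}}+1-e^{-\mu}.
\end{equation*}
This is a mixture of the uniform density and the density of $X^-(u)$, which is decreasing. Thus $z_i$ is stochastically larger than $X^-(u)$, and \eqref{half} applies again. The average overlap is at most $e^{-t-d\delta^2}=O(\sqrt n\,e^{-cn}/N)$, and Markov's inequality proves the second statement.

Let $M_T$ count the minima in ${\cal K}$. Its $j$th factorial moment is $N(N-1)\cdots(N-j+1)$ times an integral over ${\cal K}^j$. The integrand vanishes if one of the $j$ points dominates another. Otherwise it equals $(1-G_\cup)^{N-j}$, where $G_\cup$ is the volume of the union of the $j$ excluded regions. By the two statements, and since $NG^2\leq Ne^{-2t}\to0$, this bounded integrand differs from $\prod(1-G)^{N-1}$ by a quantity that vanishes in probability. The factorial moment is therefore $A_T^j+o(1)$, and $M_T$ is asymptotically Poisson. Finally, $\Pr(M\neq M_T)\leq A-A_T$, which is small for large $T$ by \eqref{tail}. This completes the proof of Theorem 2.

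\noindent{\bf The Threshold.} For $\delta>0$, the first equation in \eqref{saddle} reads $s\delta=h'(\lambda)-(s-1)h'(s\lambda-\lambda)$. Its right side decreases with $s$, and it increases with $\lambda$ because $a^2h''(a)$ is increasing. So $s$ increases with $L$. As $\dd E/\dd L=1-s$, the exponent $E$ is concave and decreasing for $L\geq L_*$. It has a single zero $L_c$, determined by \eqref{saddle} and
\begin{equation}
\label{critical}
\delta\lambda-h(\lambda)=I(\mu).
\end{equation}
The ratio $L_c/d$ depends only on $k/d$. By concavity, $|E|\geq\epsilon g(\lambda_*)\geq c\epsilon d\delta^2$ when $L\geq L_*$ and $|L/L_c-1|\geq\epsilon$. We combine this with \eqref{coarse} and \eqref{void}, and use the first case above for $L<L_*$. For fixed $\epsilon>0$, as $N\to\infty$ and $d\delta^2\to\infty$,
\begin{equation}
\label{threshold}
\Pr(M\geq1)\to
\begin{cases}
1&\ln N\leq(1-\epsilon)L_c,\\
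0&\ln N\geq(1+\epsilon)L_c.
\end{cases}
\end{equation}
If instead $k\leq d/2+O(\sqrt d)$, then \eqref{coarse} shows that minima are asymptotically absent.

The two ends of the critical curve are explicit. When $\delta\to0$, \eqref{critical} forces $\lambda\to0$. Using $h(a)\simeq a^2/24$, we find $\mu\simeq(\sqrt2-1)\lambda$, $\delta\simeq(\lambda-\mu)/12$, and $L\simeq d\lambda^2/12$. When $r/d\to0$, the large-$a$ form of $h$ gives $\mu\simeq\lambda r/d\simeq\ln\lambda$ and $L\simeq d\lambda$. Hence
\begin{equation}
\label{ends}
L_c\simeq
\begin{cases}
6(3+2\sqrt2)\,d\delta^2&k/d\to1/2,\\
(d^2/r)\ln(d/r)&k/d\to1.
\end{cases}
\end{equation}
For $r=1$ we recover the location of the threshold for the average found in \cite{htc}, although our value of $A$ at the threshold differs from theirs \cite{note1}. For $d\gg\ln N$, the smallest $k$ for which a minimum exists is, with probability tending to one, $d/2+[\sqrt2-1+o(1)]\sqrt{d\ln N/6}$.

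\noindent{\bf Condorcet Winners.} View the coordinates as $d=2k-1$ voters who rank $N$ candidates independently and uniformly. A $k$-minimum defeats every rival by a majority. There is at most one such winner, so $A$ is the probability that it exists. Here $\delta=1/(2d)$, $L_*\to0$, and $r\to\infty$, so Theorem 1 applies whenever $d,N\to\infty$.

To simplify \eqref{main}, define $\lambda_0$ and $\beta$ by
\begin{equation*}
\lambda_0h'(\lambda_0)=\frac{\ln N}{d},\qquad \beta(a)=\frac{a}{e^a-1}=1-\frac a2+ah'(a).
\end{equation*}
Let $\delta$ vary continuously from $0$ to $1/(2d)$ at fixed $d$ and $L$. Since $(ah')'\asymp\min(a,1)$, equations \eqref{saddle} give $2-s=O(1/n)$ and $\lambda\simeq\mu\simeq\lambda_0$ throughout. Therefore $(\theta\sigma)^{s-2}\to1$, $\sigma^2\simeq d/6$, and $\tau\sqrt{1+\omega}\simeq h'(\lambda_0)+\lambda_0h''(\lambda_0)$. With $\kappa=\frac12+\delta$, the stationarity of $E$ and \eqref{saddle} give
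\begin{equation*}
\frac{\partial}{\partial\delta}\Bigl[E+\frac{1-\kappa}{\kappa}L\Bigr]=d(\lambda+\mu)-\frac{L}{\kappa^2}
=\frac d\kappa[\beta(\lambda)-\beta(\mu)]+\frac{d\lambda}{\kappa^2\mu}[1-\beta(\mu)]=4d\,[1-\beta(\lambda_0)+o(1)].
\end{equation*}
The bracket on the left vanishes at $\delta=0$. Integrating, we obtain the probability of a Condorcet winner,
\begin{equation}
\label{condorcet}
A\simeq\sqrt{\frac{\pi d}{54}}\;\frac{(1-e^{-\lambda_0})^2\,e^{2-2\beta(\lambda_0)}}{h'(\lambda_0)+\lambda_0h''(\lambda_0)}\;N^{-(k-1)/k}.
\end{equation}
The crossover occurs when the number of voters is logarithmic in the number of candidates,
\begin{equation}
A\simeq
\begin{cases}
2e^2\sqrt{\pi d/54}\;N^{-(k-1)/k}&1\ll d\ll\ln N,\\
\sqrt{8\pi\ln N}\,/N&d\gg\ln N\gg1.
\end{cases}
\end{equation}
The first line shows that Sauermann's constant $a_{2k-1,k}$, bounded by $(d!)^2$ in \cite{ls}, grows only as $\sqrt d$. Estimates like the second line, for an infinite electorate, go back to May \cite{may}. Pittel \cite{bp} asked whether the condition $d\gg N^4$ for the infinite-electorate approximation can be relaxed. We see that $d\gg\ln N$ suffices, even for a vanishing relative error \cite{note2}.

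\noindent{\bf Conclusions.} We determined the statistics of partial minima when the number of criteria grows together with the number of points. For $k-d/2\gg\sqrt d$, the average number of minima peaks at $\ln N\simeq L_*$, and the minima disappear at $\ln N\simeq L_c$ through a Poisson regime. The power law \eqref{fixed} describes the far end of this decay, where the exponent $s-1$ approaches $(d-k)/k$. All of these results come from the exact identity \eqref{exact}, which reduces the problem to sums of independent variables.

Some questions remain open. We did not obtain the prefactor of $A$ on the rising side, $L<L_*$, or when $s$ diverges, as it does for $k\ll d$, although Theorem 2 holds there too. We also gave no rates of convergence. Finally, it would be interesting to know whether the constants $C_r$ have closed forms for $r\geq2$.

\begin{thebibliography}{99}
\bibitem{note2} Reference \cite{bp} also states that the $d\to\infty$ limit of $A$ decays faster than any power of $N$, which conflicts with \eqref{condorcet}. That statement can be checked directly. The limit equals $N\pi^{-1/2}\int\dd z\,e^{-z^2}[1-\psi(z)]^{N-1}$, where $\psi$ is the standard Gaussian tail probability. Since $e^{-z^2/2}\geq\psi(z)$ for $z\geq0$, the range $\psi\leq1/N$ alone contributes at least $c/N$.
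\end{thebibliography}

\end{document}
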